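# Submodular Maximization over Sliding Windows: Better than 3, Worse than 2

Claude

*Autonomous unpublished manuscript*

## Abstract

Many applications of submodular maximization select $k$ items from the $W$ most recent items of a stream. In 2017, Epasto, Lattanzi, Vassilvitskii, and Zadimoghaddam gave a $(3+\varepsilon)$-approximation for monotone objectives whose memory does not grow with $W$. They reached $2+\varepsilon$, the optimal ratio for insertion-only streams, only with memory growing like $\sqrt W$. This left open whether small memory suffices for ratio $2+\varepsilon$. We show that it does not: for every large even $k$, any $2.01$-approximation must store $\Omega(\sqrt W/k^2)$ elements. We also show that $3$ is not the right answer, by giving a deterministic $(2.367+\varepsilon)$-approximation with memory independent of $W$. For coverage functions, given only by a value oracle, we obtain ratio $2+\varepsilon$ with such memory. The algorithms pair two thresholding instances, so that a solution about to expire passes its guarantee to a younger one.

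## 1 Introduction

Submodular functions describe objectives in which an item is worth less the more has already been chosen. Coverage, facility location, entropy, and influence in networks are standard examples. When the data arrive as a stream, one wants to maximize such a function while storing few items.

**Applications of sliding windows.** In news summarization, trend detection, and recommendation, old items become useless. The sliding-window model [7] captures this by allowing only the last $W$ items in a solution. The difficulty is that an algorithm discards an item because of the items it already holds, and those items expire first.

**Our contribution.** We study monotone submodular maximization under a cardinality constraint $k$ in this model. For insertion-only streams, the optimal ratio with small memory is $2$ [1, 9]. For sliding windows, the best ratio we know of with memory polylogarithmic in $W$ is $3+\varepsilon$, due to Epasto et al. [8]. Their work leaves the following question.

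**Open problem:** Can a sliding-window algorithm with small memory match the ratio $2+\varepsilon$ of insertion-only streams? Can it at least beat $3$?

We answer the first part negatively and the second affirmatively.

**Theorem 1.1 (Lower Bound).** *For every sufficiently large even $k$, any randomized sliding-window algorithm with expected approximation ratio $2.01$ for monotone submodular functions stores $\Omega(\sqrt W/k^2)$ elements.*

Thus sliding windows are strictly harder than insertion-only streams. For constant $k$, the $\sqrt W$ memory of the $(2+\varepsilon)$-approximation in [8] has the optimal dependence on $W$.

Our algorithms are built from the following form of threshold greedy.

**Definition 1.2 (Thread).** A *thread* with *seed* $S$, where $|S|\le k$, and *threshold* $\theta$ maintains a set $T$, initially $S$. When offered an element $e$, it adds $e$ to $T$ if $|T|<k$ and $f(T\cup\{e\})-f(T)\ge\theta/k$.

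**Theorem 1.3 (Algorithms).** *Suppose that all nonzero singleton values lie in $[1,\Phi]$. For every $\varepsilon\in(0,1)$ there are deterministic sliding-window algorithms with the following guarantees.*

- *Ratio $\frac{3+\sqrt5}{2}+\varepsilon<2.619+\varepsilon$, storing $O(\varepsilon^{-3}k\log(k\Phi))$ elements.*
- *Ratio $\frac{3+\sqrt3}{2}+\varepsilon<2.367+\varepsilon$, storing $2^{O(\varepsilon^{-3})}k\log(k\Phi)$ elements.*
- *For coverage functions, ratio $2+\varepsilon$, storing $2^{O(1/\varepsilon)}k\log(k\Phi)$ elements.*

*In each case the number of oracle queries per arrival obeys the same bound as the memory.*

Our approach resembles an idea of Banihashem, Biabani, Goudarzi, Hajiaghayi, Jabbarzade, and Monemizadeh [2] for dynamic non-monotone maximization. There, one thresholding solution is not enough, because adding it may destroy value. They run a second thresholding instance on a disjoint ground set, drive it by the output of the first, and add the two threshold inequalities.

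We pair two instances to repair a different defect: the first solution expires. An old thread certifies that the discarded elements are unimportant, but it cannot be reported. We therefore build a second thread from a disjoint, later part of the stream and offer it the elements of the first. If it gains little from them, it inherits the certificate at a bounded cost.

We do not determine the exact optimal ratio for general functions. Our results place it between $2.01$ and $2.367$.

### 1.1 Preliminaries

**Submodular maximization.** Throughout, $f$ is monotone and submodular, with $f(\emptyset)=0$. We write $\Delta(C|S)=f(S\cup C)-f(S)$ and $\operatorname{sz}(S)=|S|/k$. We call $f$ a *coverage function* if $f(S)=\nu(\bigcup_{e\in S}C_e)$ for a measure $\nu$ and sets $C_e$ of finite measure. This class includes weighted coverage and facility location. Our algorithms never see the sets $C_e$.

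**Query access model.** An algorithm with memory $M$ holds at most $M$ elements between arrivals, possibly including expired ones. It may evaluate $f$ on any set formed from these and the arriving element, and it must report elements that it holds. A released element is lost. Theorem 1.1 is proved in this model, with no limit on computation or on other stored information.

**Sliding-window model.** The stream $e_1,e_2,\dots$ and the function $f$ are fixed in advance. We write $(x,t]=\{e_{x+1},\dots,e_t\}$, and $OPT(x,t)$ is the largest value of at most $k$ elements of $(x,t]$. At time $t$, with $x=\max(0,t-W)$, a $\rho$-approximation reports at most $k$ elements of $(x,t]$ whose expected value is at least $OPT(x,t)/\rho$.

### 1.2 Related Work

**Streaming algorithms.** Badanidiyuru et al. [1] obtained ratio $2+\varepsilon$ by threshold greedy, and Kazemi et al. [11] reduced the memory to $O(k/\varepsilon)$. Feldman, Norouzi-Fard, Svensson, and Zenklusen [9] proved that a ratio below $2$ needs memory linear in the stream length, for fixed large $k$. The second half of our hard stream is a version of their construction. The first half, which exploits expiration, is new.

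**Sliding-window algorithms.** Chen, Nguyen, and Zhang [5] obtained ratio $4+\varepsilon$, and Epasto et al. [8] obtained $3+\varepsilon$ with $O(\varepsilon^{-2}k\log^2(k\Phi))$ elements. Keeping a sparse list of starting times is the standard method in this model [4, 7, 12], and we use it too. Those works drop a starting time when its neighbors have similar values. Our rules also compare the solutions themselves.

**Dynamic algorithms.** Fully dynamic algorithms reach ratio $2+\varepsilon$ with fast updates [13, 14], and Chen and Peng [6] showed that this ratio is optimal. Extensions handle non-monotone objectives [2] and matroids [3]. These algorithms may store the entire window. In [2], sliding windows appear only as update sequences in the experiments.

## 2 Sliding-window algorithm

We first fix a target value and scale $f$ so that the target is $1$. Appendix A removes this assumption. Let $\eta\le1/20$ be the reciprocal of an integer.

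We keep a list of times called *checkpoints*, whose last member is the current time. The *block* of a checkpoint $c$ consists of the times $x\le c$ that are later than the preceding checkpoint. The block of the first checkpoint starts at $0$.

Each checkpoint $c$ has a *$\rho$-witness*. This is a list of threads that contain only elements arriving after time $c$ and that satisfy the following condition.

> At the present time and at every later time $t'$, either one of the threads has value at least $1$, or $OPT(x,t')<\rho$ for every $x$ in the block of $c$.

To answer for the window $(x,t']$, we report the best thread in the witness of the block containing $x$. Initially the only checkpoint is $0$, set up as in line 2 below.

**Algorithm 1:** Update$(e_t)$

1. Offer $e_t$ to every stored thread.
2. Add checkpoint $t$. Its witness is a new thread with empty seed and threshold $1$.
3. Apply the pruning rule.

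Pruning uses three operations. Deleting a checkpoint also deletes the threads attached to it.

- Trim$(c,S)$ applies when $S\subseteq(c,t]$, $|S|\le k$, and $f(S)\ge1$. It deletes all checkpoints before $c$ and makes a thread with seed $S$ the witness of $c$. This witness is always valid.
- Merge$(c,d,\mathcal W)$ deletes the checkpoints strictly between $c$ and $d$, and makes $\mathcal W$ the witness of $d$.
- Extend$(Z,A,\theta)$ offers the elements of $A$ to a temporary thread with seed $Z$ and threshold $\theta$, and returns the resulting set.

We give three pruning rules, with the following guarantees.

**Lemma 2.1 (Approximation Guarantee).** *Under each rule, all witnesses are $\rho$-witnesses and there are at most $m$ checkpoints, where:*

1. *when pruning by sizes, $\rho=\frac{3+\sqrt5}2+2\eta$ and $m=O(\eta^{-2})$;*
2. *when pruning by profits, $\rho=\frac{3+\sqrt3}2+9\eta$ and $m=2^{O(\eta^{-3})}$;*
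3. *when pruning by averages, for a coverage function, $\rho=2+2\eta$ and $m=2^{O(1/\eta)}$.*

**Pruning by sizes.** Let $\lambda=(5+3\sqrt5)/10$, so that $\lambda(\lambda-1)=1/5$. Each checkpoint $c$ owns a thread $T_c$, launched at time $c$ with empty seed and threshold $\lambda$. First call Trim$(c,T_c)$ for the latest $c$ with $f(T_c)\ge1$, if there is one.

Suppose there are now at least $2(\eta^{-2}+1)$ checkpoints besides the first. Among every second one of these, choose $d_0<\dots<d_{1/\eta}$ with the same value of $\lfloor\operatorname{sz}(T_{d_i})/\eta\rfloor$. Set
$$Z=T_{d_{1/\eta}},\qquad a=\operatorname{sz}(Z),\qquad \theta=\frac{1-\lambda a}{1-a}.$$
For $i=1/\eta-1,\dots,0$, compute $Z'=\text{Extend}(Z,T_{d_i},\theta)$ and proceed as follows.

- If $f(Z')\ge1$, call Trim$(d_i,Z')$ and stop.
- Otherwise, if $f(Z')\le f(Z)+\eta$, call Merge$(d_i,d_{i+1},\cdot)$ with a new thread of seed $Z$ and threshold $\theta$, and stop.
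- Otherwise set $Z=Z'$ and continue.

**Pruning by profits.** This rule gives the old threads good seeds as well. Let $\Lambda=\{0,\eta,2\eta,\dots,2\}$, and define the *profit*
$$\pi_\lambda(S)=f(S)-\lambda\operatorname{sz}(S).$$
For checkpoints $i<j$ and $\lambda\in\Lambda$, we store a set $S_\lambda(i,j)\subseteq(i,j]$ and its profit $V_\lambda(i,j)=\pi_\lambda(S_\lambda(i,j))$. We also store a thread $A_\lambda(i,j)$, launched at time $j$ with seed $S_\lambda(i,j)$ and threshold $\lambda+\eta$.

At time $t$, we go through the checkpoints $i<t$ from latest to earliest. The candidate family $\mathcal C(i,t)$ consists of:

- **(a)** the empty set, and the current sets of all threads $A_\lambda(i',j')$ with $i\le i'<j'<t$;
- **(b)** for every checkpoint $l$ with $i<l<t$ and every $\theta\in\Lambda$, the set $S_\theta(l,t)$ and the sets $\text{Extend}(S_\theta(l,t),A,\theta+\eta)$ for all $A$ in (a).

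We let $S_\lambda(i,t)$ maximize $\pi_\lambda$ over $\mathcal C(i,t)$. We then call Trim$(i,S_0(i,t))$ for the latest $i$ with $V_0(i,t)\ge1$, if there is one.

A *repeat* is a tuple of checkpoints $i<j<l<u$ such that:

- $i$ is not the first checkpoint;
- some checkpoint lies strictly between $j$ and $l$;
- for each $\lambda\in\Lambda$, the rounded profit $v_\lambda=\eta^2\lfloor V_\lambda/\eta^2\rfloor$ is the same for the pairs $(i,j)$, $(l,u)$, and $(i,u)$.

While there is a repeat with $u=t$, let $\theta$ be the least member of $\Lambda$ with $v_\theta+\theta\ge1$, and call Merge$(j,l,\cdot)$ with a copy of $A_\theta(l,t)$.

**Pruning by averages.** Each checkpoint $c$ owns a thread $T_c$, launched at time $c$ with empty seed and threshold $1$. We trim as in the first rule. Let $q=\lceil e^{16/\eta}\rceil$, and suppose there are now $3q$ checkpoints $c_1<\dots<c_{3q}$ besides the first.

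Let $x_i\in L^2(\nu)$ be the indicator of the set covered by $T_{c_i}$. The oracle gives all inner products, since
$$\langle x_i,x_j\rangle=f(T_{c_i})+f(T_{c_j})-f(T_{c_i}\cup T_{c_j}).$$
With $H_q=\sum_{r=1}^q1/r$, find $j\in\{q+1,\dots,2q\}$ such that
$$\Big\|\sum_{r=1}^q\frac{x_{j+r}-x_{j-r}}{rH_q}\Big\|\le\eta. \tag{1}$$
Call Merge$(c_{j-1},c_{j+1},\cdot)$ with copies of $T_{c_{j+1}},\dots,T_{c_{j+q}}$.

**Analysis.** Call a thread with seed $S$ and threshold $\theta$ *safe* if
$$f(S)+\theta(1-\operatorname{sz}(S))\ge1.$$
The next lemma is the usual threshold inequality, as in [1, 2]. Its proof is in Appendix B.

**Lemma 2.2.** *The set $T$ of a safe thread always satisfies $f(T)+\theta(1-\operatorname{sz}(T))\ge1$. If $f(T)<1$, then $\Delta(C|T)\le\theta\operatorname{sz}(C)$ for every set $C$ of elements offered to the thread.*

Adding two such inequalities transfers a certificate from an old set to a young thread.

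**Lemma 2.3 (Hand-over).** *Suppose $\Delta(e|A)\le\lambda/k$ for all $e\in(j,t]$. At time $t$, launch a safe thread with seed $Z$ and threshold $\theta\le\lambda$. If its set $Z^+$ at a time $t'\ge t$ has $f(Z^+)<1$, then*
$$OPT(j,t')<1+\lambda+\Delta(A|Z).$$

*Proof.* Split an optimal solution into $O_1\subseteq(j,t]$ and $O_2\subseteq(t,t']$. By monotonicity, submodularity, and Lemma 2.2,
$$
\begin{aligned}
f(O_1\cup O_2)&\le f(Z^+)+\Delta(A|Z)+\Delta(O_1|A)+\Delta(O_2|Z^+)\\
&<1+\Delta(A|Z)+\lambda\operatorname{sz}(O_1)+\theta\operatorname{sz}(O_2).
\end{aligned}
$$
The last two terms sum to at most $\lambda$. ∎

Taking $A=Z=\emptyset$, $j=t$, and $\lambda=\theta=1$ shows that line 2 of Algorithm 1 creates a $2$-witness. It remains to check the merges and to count the checkpoints.

**Proof of Lemma 2.1, part 1.** After trimming, every checkpoint $c$ except possibly the first has $\lambda\operatorname{sz}(T_c)\le f(T_c)<1$. Hence the rounded sizes take at most $1/\eta$ values, and the checkpoints $d_i$ exist. Also $0<\theta\le1$.

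Initially $f(Z)+\theta(1-a)\ge\lambda a+\theta(1-a)=1$. By Lemma 2.2, $Z$ remains a safe seed for threshold $\theta$ throughout the loop. Each iteration that continues raises $f(Z)$ by more than $\eta$ while keeping it below $1$. The loop therefore ends with a Trim or a Merge, and either deletes a checkpoint. This bounds $m$.

Suppose it ends with a Merge, and put $A=T_{d_i}$. The seed $Z$ lies in $(d_{i+1},t]$, as required. Lemma 2.2 gives $\Delta(e|A)\le\lambda/k$ on $(d_i,t]$. It also gives
$$\Delta(A|Z)\le f(Z')-f(Z)+\Delta(A|Z')\le\eta+\theta\operatorname{sz}(A)\le\theta a+2\eta.$$
By the AM–GM inequality,
$$\theta a=2\lambda-1-\lambda(1-a)-\frac{\lambda-1}{1-a}\le2\lambda-1-\frac2{\sqrt5}.$$
Lemma 2.3 now applies with
$$1+\lambda+\Delta(A|Z)\le3\lambda-\frac2{\sqrt5}+2\eta=\frac{3+\sqrt5}2+2\eta.\qquad∎$$

**Proof of Lemma 2.1, part 2.** The profit $\pi_\lambda$ of the thread $A_\lambda(i',j')$ never decreases. By the choice of candidates, all current checkpoints therefore satisfy
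$$V_\lambda(i,j)\ge V_\lambda(i',j')\qquad\text{whenever } i\le i'<j'\le j. \tag{2}$$
Moreover, $V_\lambda(i,j)$ is nonnegative and nonincreasing in $\lambda$. After trimming, every set in $\mathcal C(i,t)$ has value below $1$, unless $i$ is the first checkpoint.

*Number of checkpoints.* Ignore the first checkpoint, and put $\Pi(i,j)=\sum_{\lambda\in\Lambda}\lfloor V_\lambda(i,j)/\eta^2\rfloor$. Then $0\le\Pi\le3\eta^{-3}$. By (2), two nested pairs with equal $\Pi$ have equal rounded profits for every $\lambda$. No repeat remains after pruning, since a repeat ending at $u$ would already have been present at time $u$.

Let $n_h$ be the largest possible length of a run of consecutive checkpoints whose endpoints have $\Pi\le h$. Put $n_{-1}=1$. Consider a run from $i$ to $u$ with $\Pi(i,u)=h$. Let $j$ be its earliest member with $\Pi(i,j)=h$, and let $l$ be its latest member with $\Pi(l,u)=h$.

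There is no checkpoint $c$ with $j<c<l$, as that would give a repeat. At most $n_{h-1}$ members precede $j$, and at most $n_{h-1}$ follow $l$. Hence $n_h\le2n_{h-1}+2$, and $m=2^{O(\eta^{-3})}$.

*The old threads.* Fix a repeat $(i,j,l,t)$. Since $v_0<1$ and $v_1\ge0$, we have $0<\theta\le1$. For $\lambda\in\Lambda$ with $\lambda>\theta$, write $A_\lambda$ for the current set of $A_\lambda(i,j)$. This thread is safe, because
$$V_\lambda(i,j)+\lambda\ge\pi_\lambda(S_\theta(i,j))+\lambda\ge V_\theta(i,j)+\theta\ge1.$$
As $A_\lambda\in\mathcal C(i,t)$, its value is below $1$. Lemma 2.2 gives
$$\Delta(e|A_\lambda)\le(\lambda+\eta)/k\qquad\text{for all }e\in(j,t]. \tag{3}$$

Next, $\pi_\lambda(A_\lambda)\ge v_\lambda$, while $\pi_{\lambda-\eta}(A_\lambda)\le V_{\lambda-\eta}(i,t)<v_{\lambda-\eta}+\eta^2$. Subtracting,
$$\eta\operatorname{sz}(A_\lambda)\le v_{\lambda-\eta}-v_\lambda+\eta^2.$$
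The minimality of $\theta$ gives $v_\theta\le v_{\theta-\eta}<1-\theta+\eta$. Summing over the at most $2/\eta$ values of $\lambda$, we get
$$\eta\sum_{\lambda>\theta}\operatorname{sz}(A_\lambda)<1+3\eta-\theta. \tag{4}$$

Let $L=(1+3\eta)\frac{1+\sqrt3}2+\eta$, which is less than $2$. We claim that some $\lambda>\theta$ in $\Lambda$ satisfies
$$\lambda+\theta\operatorname{sz}(A_\lambda)\le L. \tag{5}$$
Otherwise, (4) gives
$$\theta(1+3\eta-\theta)>\eta\sum_{\lambda>\theta}\max(L-\lambda,0)\ge\tfrac12(L-\theta-\eta)^2.$$
Put $y=\theta/(1+3\eta)\in[0,1]$. Then $L-\eta<(1+3\eta)\big(y+\sqrt{2y(1-y)}\big)$. But Cauchy–Schwarz gives
$$y+\sqrt{2y(1-y)}=\tfrac12+(y-\tfrac12)+\sqrt2\sqrt{y(1-y)}\le\tfrac12+\tfrac{\sqrt3}2,$$
a contradiction. Fix $\lambda$ as in (5), and let $A=A_\lambda$.

*The young thread.* Let $Z=S_\theta(l,t)\subseteq(l,t]$. Since $\pi_\theta(Z)+\theta\ge v_\theta+\theta\ge1$, this is a safe seed for threshold $\theta+\eta$.

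The set $Z'=\text{Extend}(Z,A,\theta+\eta)$ belongs to $\mathcal C(i,t)$. Thus $f(Z')<1$ and $\pi_\theta(Z')<v_\theta+\eta^2\le\pi_\theta(Z)+\eta^2$. By Lemma 2.2,
$$
\begin{aligned}
\Delta(A|Z)&\le f(Z')-f(Z)+(\theta+\eta)\operatorname{sz}(A\setminus Z')\\
&\le\eta^2+\theta\operatorname{sz}(Z'\setminus Z)+(\theta+\eta)\operatorname{sz}(A\setminus Z')\\
&\le\theta\operatorname{sz}(A)+2\eta.
\end{aligned}
$$
Together with (3) and (5), Lemma 2.3 shows that $A_\theta(l,t)$ is a witness for the merged block, with
$$1+(\lambda+\eta)+\Delta(A|Z)\le1+L+3\eta\le\frac{3+\sqrt3}2+9\eta.\qquad∎$$

For the third rule we need a fact about Hilbert spaces. It is a quantitative form of a property that goes back to James [10], and we prove it in Appendix C.

**Lemma 2.4.** *If $q\ge e^{16/\eta}$ and $\|x_1\|,\dots,\|x_{3q}\|\le1$, then (1) holds for some $j\in\{q+1,\dots,2q\}$.*

**Proof of Lemma 2.1, part 3.** After trimming, $\|x_i\|^2=f(T_{c_i})<1$. So $j$ exists and $c_j$ is deleted, which bounds $m$.

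Let $t'\ge t$, and suppose every thread of the new witness has value below $1$ at time $t'$. Write $T_i$ for the set of $T_{c_i}$ at time $t$, and $T_i^+$ for the set of its copy at time $t'$. Split an optimal solution for $(c_{j-1},t']$ into $O_1\subseteq(c_{j-1},t]$ and $O_2\subseteq(t,t']$.

Let $u$ be the indicator of the set covered by $O_1$. Then $\Delta(O_1|T_i)=\|u\|^2-\langle u,x_i\rangle$ for every $i$. Each older thread was offered all of $O_1$, so $\Delta(O_1|T_{j-r})\le\operatorname{sz}(O_1)$ for $1\le r\le q$. In particular, $\|u\|^2=f(O_1)<2$.

Choose $r\in\{1,\dots,q\}$ with probability $1/(rH_q)$. By (1),
$$\mathbf E\,\Delta(O_1|T_{j+r})\le\mathbf E\,\Delta(O_1|T_{j-r})+\eta\|u\|\le\operatorname{sz}(O_1)+2\eta.$$
Consequently,
$$f(O_1\cup O_2)\le\mathbf E\big[f(T^+_{j+r})+\Delta(O_1|T_{j+r})+\Delta(O_2|T^+_{j+r})\big]<2+2\eta.\qquad∎$$

**Proof of Theorem 1.3.** For one target, the first rule stores $O(m)$ threads and makes $O(m+k/\eta)$ queries per arrival. The other two rules store $\operatorname{poly}(m,1/\eta)$ sets of size at most $k$ and make $k\operatorname{poly}(m,1/\eta)$ queries per arrival. By Appendix A, $O(\eta^{-1}\log(k\Phi))$ targets suffice for ratio $(1+\eta)\rho$. Take $\eta=\Theta(\varepsilon)$ small enough and apply Lemma 2.1. ∎

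## 3 Lower bound

The hard stream contains two kinds of ordinary elements that cannot be told apart when they arrive. The early kind overlaps a hidden part of the optimum, but expires. The late kind survives, but mostly overlaps elements that have yet to come.

Let $k=2p$ and $N=\lfloor\sqrt{W/2}\rfloor$. We may assume $N>p$, since otherwise the claimed bound is trivial.

**The stream.** The first part has $N$ groups of $N$ elements. Choose a group $g$ uniformly at random, and make $p$ uniformly random elements of it *special*. The other elements of groups $1,\dots,g$ are *early*. The elements of later groups are *late*.

The second part has $p$ phases of $N$ elements, numbered $p,p-1,\dots,1$ in order of arrival. In phase $n$, one uniformly random element $o_n$ is special and the others are *ordinary*. All these choices are independent, and an element's name reveals only its position.

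Finally, dummy elements of no value arrive until time $(g-1)N+W$. This is possible because $N^2+pN\le W$. The final window begins exactly at group $g$.

**The function.** For a set $S$, let $a$, $b$, and $c$ count its early, late, and special elements from the first part. Let $x_n$ count its ordinary elements from phase $n$. With $0^0=1$, define
$$R(S)=\sum_{m=1}^p\frac{\sqrt m-\sqrt{m-1}}{\sqrt p}\,\mathbf 1[o_m\notin S]\prod_{n=m}^p\Big(\frac{n-1}n\Big)^{x_n/2}.$$
The function $1-R$ is the construction of [9], with weights chosen to shorten the calculation.

Put
$$\mu=\tfrac72e^{-5/2}\approx0.287297,\qquad \sigma=\mu e^{-5/2}\approx0.023583,\qquad \omega=1-e^{-\mu/p}.$$
The line $\mu-\sigma z$ is tangent to the curve $e^{-\mu z}$ at $z=5/(2\mu)>2$. For $z\ge0$, let $\beta(z)$ follow the line up to this point and the curve afterwards. Let $\alpha(z)=e^{-\mu z}-\beta(z)$. Both $\alpha$ and $\beta$ are nonnegative, nonincreasing, and convex. Define
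$$f(S)=1-e^{-\mu a/p}\max\big\{\alpha(b/p)R(S)+\beta(b/p)-\omega c,\ 0\big\}.$$

**Lemma 3.1.** *The function $f$ is monotone and submodular, with values in $[0,1]$ and $f(\emptyset)=0$. The final window has optimum at least $1-1/p$.*

*Proof.* Call a set function $F$ *good* if it is nonincreasing and its decrease $F(S)-F(S+e)$ is nonincreasing in $S\not\ni e$. Good functions are closed under the following operations.

- Sums and nonnegative multiples.
- Products of nonnegative good functions. The decrease of $FG$ is
$$(F(S)-F(S+e))\,G(S)+F(S+e)\,(G(S)-G(S+e)).$$
- Taking the positive part. The decrease of $\max(F,0)$ is
$$\min\{F(S)-F(S+e),\ \max(F(S),0)\}.$$

A convex nonincreasing function of the number of elements of a given type is good. Hence $R$ and $1-f$ are good, so $f$ is monotone and submodular. Since $R(\emptyset)=1$ and $\alpha(0)+\beta(0)=1$, we have $f(\emptyset)=0$. Clearly $f\le1$.

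The $2p$ special elements lie in the final window. For them $R=0$, so their value is $1-(\mu-p\omega)\ge1-\mu^2/(2p)$. ∎

**Lemma 3.2.** *With probability $1-O(p^2M/N)$, an algorithm with memory $M$ ends the stream holding no special element and no element of group $g$.*

*Proof.* Fix the random bits of the algorithm. During the first part, $R=1$ on every queried set. If $c=0$, then $f(S)=1-e^{-\mu(a+b)/p}$. If $c=1$ and $b=0$, then $f(S)=1-e^{-\mu(a+1)/p}$. In both cases $f(S)=1-e^{-\mu|S|/p}$.

Consider the *ideal run* on the first part, in which every query is answered by this last formula. It does not depend on $g$ or on the special elements. We bound three events in this run.

1. A special element arrives while another is held. At most $NM$ pairs of elements of one group meet in this way, so the probability is at most $p^2M/(N-1)$.
2. A special element is held at the end of group $g$. The probability is at most $pM/N$.
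3. An element of group $g$ is held at the end of the first part. The probability is at most $M/N$.

If neither of the first two events occurs, every query falls into one of the two cases above, and the real run agrees with the ideal one.

During phase $n$, no queried set contains an element of a later phase. The terms of $R$ with $m>n$ do not involve phase $n$. The terms with $m\le n$ sum to
$$\sqrt{\frac np}\,\Big(\frac{n-1}n\Big)^{\mathbf 1[o_n\in S]/2}\prod_{n'=n}^p\Big(\frac{n'-1}{n'}\Big)^{x_{n'}/2}.$$
Thus $o_n$ acts exactly like an ordinary element of its phase. The run up to the end of the phase is independent of the choice of $o_n$, so $o_n$ is then held with probability at most $M/N$. A union bound finishes the proof. ∎

**Lemma 3.3.** *Every set $S$ of at most $2p$ late, ordinary, and dummy elements has $f(S)\le0.4966+o(1)$ as $p\to\infty$.*

*Proof.* Put $z=b/p\in[0,2]$ and $X=\sum_nx_n\le(2-z)p$. We use $\sqrt m-\sqrt{m-1}\ge1/(2\sqrt m)$ and apply AM–GM to the terms $m=2,\dots,p$ of $R$. The factor of phase $n$ appears in $n-1$ of these terms, and $((n-1)/n)^{n-1}\ge1/e$. Hence
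$$R(S)\ge\frac{p-1}{2\sqrt p}\,(p!)^{-\frac1{2(p-1)}}\,e^{-\frac X{2(p-1)}}\ge\Big(\frac12-o(1)\Big)e^{(z-1)/2}.$$
The last step uses $(p!)^{1/(p-1)}=(1+o(1))p/e$ and is uniform in $z$. Since $a=c=0$, it follows that $1-f(S)\ge F(z)-o(1)$, where
$$F(z)=\tfrac12\alpha(z)e^{(z-1)/2}+\beta(z).$$

On $[0,2]$ we have $\beta(z)=\mu-\sigma z$, and therefore
$$F''(z)=\tfrac12e^{(z-1)/2}\Big[\big(\tfrac12-\mu\big)^2e^{-\mu z}+\sigma-\tfrac14(\mu-\sigma z)\Big].$$
The bracket is convex in $z$. It is below $-0.002$ at $z=0$ and below $-0.01$ at $z=2$. So $F$ is concave on $[0,2]$ and attains its minimum at an endpoint. Finally, $F(0)>0.5034$ and $F(2)>0.5062$. ∎

**Proof of Theorem 1.1.** At the end of the stream, groups $1,\dots,g-1$ have expired. In the event of Lemma 3.2, the reported set therefore contains only late, ordinary, and dummy elements. By Lemmas 3.1 and 3.3, its expected value is at most
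$$0.4966+o(1)+O(p^2M/N),$$
while the optimum is at least $1-1/p$. A $2.01$-approximation for every instance is also one on average over our random instance. Since $1/2.01>0.4975$, for large $p$ this forces $M=\Omega(N/p^2)=\Omega(\sqrt W/k^2)$. ∎

## 4 Conclusion

We showed that expiration has a price in monotone submodular maximization: with memory $o(\sqrt W)$ and a large constant $k$, the insertion-only ratio $2+\varepsilon$ is out of reach. The price is smaller than earlier algorithms suggested. Pairing an old thresholding instance with a young one gives ratio $2.367+\varepsilon$ in general and $2+\varepsilon$ for coverage functions, with memory independent of $W$. Two questions remain: the exact ratio for general functions, and whether these two guarantees need memory exponential in a power of $1/\varepsilon$.

## References

[1] A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi, and A. Krause. Streaming submodular maximization: Massive data summarization on the fly. KDD, 2014.

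[2] K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. Dynamic non-monotone submodular maximization. NeurIPS, 2023. arXiv:2311.03685.

[3] K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. From linear to polylogarithmic: Dynamic submodular maximization over matroids. arXiv:2610.35131, 2026.

[4] V. Braverman and R. Ostrovsky. Smooth histograms for sliding windows. FOCS, 2007.

[5] J. Chen, H. L. Nguyen, and Q. Zhang. Submodular maximization over sliding windows. arXiv preprint, 2016.

[6] X. Chen and B. Peng. On the complexity of dynamic submodular maximization. STOC, 2022.

[7] M. Datar, A. Gionis, P. Indyk, and R. Motwani. Maintaining stream statistics over sliding windows. SIAM J. Comput., 2002.

[8] A. Epasto, S. Lattanzi, S. Vassilvitskii, and M. Zadimoghaddam. Submodular optimization over sliding windows. WWW, 2017.

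[9] M. Feldman, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. J. ACM, 2023.

[10] R. C. James. Some self-dual properties of normed linear spaces. Annals of Mathematics Studies 69, 1972.

[11] E. Kazemi, M. Mitrovic, M. Zadimoghaddam, S. Lattanzi, and A. Karbasi. Submodular streaming in all its glory: Tight approximation, minimum memory and low adaptive complexity. ICML, 2019.

[12] R. Krauthgamer and D. Reitblat. Almost-smooth histograms and sliding-window graph algorithms. Algorithmica, 2022.

[13] S. Lattanzi, S. Mitrović, A. Norouzi-Fard, J. Tarnawski, and M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS, 2020.

[14] M. Monemizadeh. Dynamic submodular maximization. NeurIPS, 2020.

## A Guessing optimal value

We use the standard geometric grid [1]. For each power $\gamma$ of $1+\eta$ in $[1/4,k\Phi]$, run Algorithm 1 on $f/\gamma$. There are $O(\eta^{-1}\log(k\Phi))$ runs. For the window $(x,t]$, report the best of their answers.

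Every answer is feasible. Indeed, if $x$ lies in the block of $c$, then the witness of $c$ contains only elements of $(c,t]\subseteq(x,t]$.

If $OPT(x,t)>0$, then $1\le OPT(x,t)\le k\Phi$. Since $\rho\le3$, some run has $\rho\gamma\le OPT(x,t)<(1+\eta)\rho\gamma$. In that run the witness must contain a thread of value at least $\gamma$. The approximation ratio is therefore at most $(1+\eta)\rho$.

## B Proof of Lemma 2.2

Each addition raises $f(T)$ by at least $\theta/k$ and raises $\operatorname{sz}(T)$ by $1/k$. Hence $f(T)+\theta(1-\operatorname{sz}(T))$ never decreases.

If $f(T)<1$, this implies $|T|<k$. So every offered element outside $T$ was rejected because its marginal gain was below $\theta/k$. By submodularity the same bound holds with respect to the current set $T$, and
$$\Delta(C|T)\le\sum_{e\in C}\Delta(e|T)\le\theta\operatorname{sz}(C).\qquad∎$$

## C Proof of Lemma 2.4

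We first recall the classical bound
$$\Big|\sum_{r=1}^q\frac{\sin r\varphi}r\Big|\le1+\pi.$$
By symmetry and periodicity it suffices to take $0<\varphi\le\pi$. The terms with $r\le1/\varphi$ contribute at most $1$. Sums of $\sin r\varphi$ over consecutive $r$ are bounded by $1/\sin(\varphi/2)$. By Abel summation, the remaining terms contribute at most $\varphi/\sin(\varphi/2)\le\pi$.

Set $x_i=0$ outside $\{1,\dots,3q\}$, and put
$$y_j=\sum_{r=1}^q\frac{x_{j+r}-x_{j-r}}r\qquad(j\in\mathbb Z).$$
This is a convolution whose Fourier multiplier has absolute value at most $2(1+\pi)<9$. By Parseval's identity, applied to each coordinate,
$$\sum_j\|y_j\|^2\le81\sum_i\|x_i\|^2\le243q.$$
Thus some $j\in\{q+1,\dots,2q\}$ has $\|y_j\|<16$. Since $H_q\ge\ln q\ge16/\eta$, dividing by $H_q$ gives (1). ∎
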